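\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Two-Loop Prediction for the Associated Production of CP-odd and
Charged Higgs Bosons from the Higgs Mass and Width}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Minimal Supersymmetric Standard Model (MSSM), the Born rate of
$q\bar q'\to W^{\pm*}\to AH^\pm$ is fixed by the mass $M_A$. Loop corrections
bring in the other supersymmetry parameters, and have been evaluated at the
one-loop order for sample spectra. We show that for $M_A\gg m_t$ and heavy
superpartners, the quark and lepton loops depend on these parameters only
through the decay widths of $A$. Conformal symmetry then gives the two-loop QCD
correction in closed form, and all higher orders up to terms proportional to
the $\beta$ function. The quark loops lower the rate, at threshold by the
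fraction $0.75\,(1-4.7\,\alpha_s/\pi)\,\Gamma(A\to q\bar q)/M_A$. We also prove
a bound on the one-loop sfermion contribution for
$M_A^2<m_{\tilde f_L}^2+m_{\tilde f_R}^2$. It holds at all energies and for all
values of $\mu$, the $A$-terms and their phases that leave the vacuum stable.
\end{abstract}

\maketitle

Most predictions of the Minimal Supersymmetric Standard Model (MSSM) involve
many unknown supersymmetry (SUSY) parameters. Kanemura and Yuan \cite{KY}
pointed out an exception: the production of the CP-odd scalar $A$ together with
the charged Higgs boson $H^\pm$. The $W^\mp AH^\pm$ coupling is a gauge
coupling, and $M_{H^\pm}^2=M_A^2+m_W^2$ at the Born level, so the Born rate is a
function of $M_A$ alone. They computed the one-loop contributions of the top and
bottom quarks and squarks. For sample spectra they found corrections of a few
percent, mostly from the quarks, provided that $|\mu|$ is not much larger than
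the squark masses. A collider analysis followed in Ref.~\cite{CKY}.

The LHC searches have since moved the region of interest to heavy Higgs bosons
\cite{LHC}. The related processes at lepton colliders are known at one loop
\cite{ee}, and their high-energy logarithms have been resummed \cite{sud}. To our
knowledge, the two-loop Yukawa--QCD correction has not been obtained for any of
these processes. Without it, even the size of the one-loop term is uncertain.
The bottom loop is proportional to $m_b^2\tan^2\beta$, and changes by a factor of
about four between the pole mass and the running mass at 1\,TeV. SUSY threshold
effects multiply it by a further factor $|1+\Delta_b|^{-2}$ \cite{db}, which
depends on $\mu$ and on the gluino and squark masses.

It is therefore natural to ask whether the corrected rate can be predicted from
measurable properties of $A$, with no choice of SUSY spectrum. In this paper we
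show that it can. For heavy Higgs bosons the correction has the following
features:
({\it i}) the fermion loops depend on $\tan\beta$, $\Delta_b$, and the flavor and
CP structure only through the hadronic and leptonic widths of $A$;
({\it ii}) their two-loop QCD correction follows in closed form from the
anomalous dimension of the quark mass;
({\it iii}) they lower the rate;
({\it iv}) the sfermion loops obey a bound in which $\mu$ and the $A$-terms do
not appear.

We work at leading power in the weak scale $v$, that is, we let $v\to0$ at fixed
soft parameters. The heavy Higgs bosons then form one doublet,
$\Phi=(H^+,(H+iA)/\sqrt2)$, of mass $M=M_A$. At the partonic energy $\sqrt s$ the
cross section is
\begin{equation}
\hat\sigma=\frac{G_F^2m_W^4|V_{qq'}|^2}{72\pi}\,\frac{\zeta^3}{s}
\Big[1+K_f(s)+\sum_{\tilde f}K_{\tilde f}(s)\Big],
\label{eq:sigma}
\end{equation}
where $\zeta=\sqrt{1-4/r}$ is the velocity of $A$ and $r=s/M^2$. Each term
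$K=2\,{\rm Re}\,F$ comes from a correction $F$ to the $W^\mp AH^\pm$ form factor
(see Appendix {\bf A}). The term $K_f$ is due to quarks and leptons, and
$K_{\tilde f}$ to sfermions. As in Ref.~\cite{KY}, we keep the loops that contain
Yukawa or trilinear couplings. The QCD correction to the initial state is that of
the Drell--Yan process \cite{DDS} and enters as a separate factor.

Two questions have to be answered:
($a$) what is $K_f$ beyond one loop, and on which parameters does it depend?
($b$) how large can $K_{\tilde f}$ be?
The answers are Eq.~(\ref{eq:main}) and
Eqs.~(\ref{eq:bound1})--(\ref{eq:bound3}), respectively. We discuss them in turn
and give the derivations in the Appendices.

When the superpartners are heavy, they can be integrated out \cite{AC}. Up to
terms of order $s/m_{\rm SUSY}^2$, the coupling of $\Phi$ to $W$ remains fixed by
gauge invariance, and its coupling to fermions is
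\begin{align}
{\cal L}&=-\Phi^\dagger(\cO_q+\cO_\ell)+{\rm h.c.},\nonumber\\
\cO_q&=\bar d_RY_d\,q_L+i\sigma_2\,\bar q_L^{\,T}Y_u\,u_R,\quad
\cO_\ell=\bar e_RY_e\,\ell_L .
\label{eq:L}
\end{align}
The matrices $Y_{u,d,e}$ contain the SUSY threshold corrections of all orders. We
allow them to be arbitrary and complex. At second order in $Y$, the form factor
is given by the correlator of $\cO$, $\cO^\dagger$ and the weak isospin current
in massless QCD. The width is given by the correlator of $\cO$ and
$\cO^\dagger$.

The key point is that the second correlator determines the first. Conformal
symmetry allows only one form for the three-point function of two scalars and a
conserved current, and the Ward identity fixes its normalization \cite{CFT}. In
massless QCD this symmetry is broken only by the $\beta$ function, which does not
enter at the first order in $\alpha_s$ \cite{BKM}. This reasoning is familiar
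from the axial anomaly and the Crewther relation \cite{Crewther}. Let $3+\eta$ be
the dimension of $\cO$, and let $\Gamma$ be the corresponding partial width of
$A$. In Appendix {\bf B} we derive
\begin{align}
F(s)&=-\frac{\Gamma}{\pi M}\,e^{-i\pi\eta}f_\eta(r),\label{eq:F}\\
f_\eta(r)&=\int_0^1\!dz\,\Big(\frac{z}{1-z}\Big)^{1+\eta}\,u\,G'(u),
\label{eq:feta}
\end{align}
with $u=rz(1-z)$ and $G(u)=u\ln u/(u-1)$. For leptons $\eta=0$. For quarks the
running of the mass gives
\begin{equation}
\eta=-\frac{2\alpha_s}{\pi}+O(\alpha_s^2).
\label{eq:eta}
\end{equation}
Equation (\ref{eq:F}) holds to all orders in the gauge coupling if the $\beta$
function vanishes. In QCD it is exact through two loops, and the first violation
is a three-loop term of order $\beta_0\alpha_s^2\,\Gamma/M$. The function $f_\eta$
is positive and increases with $r$. Hence ${\rm Re}\,F<0$ at all energies for
$|\eta|<1/2$.

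Expanding in $\eta$ (see Appendix {\bf C}), we obtain our main result,
\begin{equation}
K_f(s)=-\frac{\Gamma_A}{M}\,k_0(r)
+\frac{\alpha_s}{\pi}\,\frac{\Gamma_q}{M}\,k_1(r).
\label{eq:main}
\end{equation}
Here $\Gamma_q$ is the physical width of $A$ into quarks, including its QCD and
SUSY corrections, and $\Gamma_A=\Gamma_q+\Gamma_\ell$. This is the total width,
since the decays into bosons are suppressed by $v^2/M^2$. The two functions are
\begin{align}
k_0&=\frac1\pi\left[\frac{(1+\zeta^2)\ln r-(1-\zeta^2)^2\,C}{\zeta^2}-2\right],
\label{eq:k0}\\
k_1&=\frac8\pi\,C,\label{eq:k1}\\
C&=\frac1\zeta\left[\Li(-\chi)+\frac14\ln^2\chi+\frac{\pi^2}{12}\right],
\label{eq:C}
\end{align}
with $\chi=(1-\zeta)/(1+\zeta)$. The two-loop correction thus involves only the
dilogarithm that is already present at one loop. At threshold,
\begin{equation}
k_0=\frac{4}{3\pi}(4\ln2-1),\qquad k_1=\frac{16\ln2}{\pi}.
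\end{equation}
At high energy, $k_0\to(2/\pi)(\ln r-1)$ and $k_1\to(2/\pi)(\ln^2r+\pi^2/3)$. The
logarithm in $k_0$ is the known Yukawa logarithm \cite{sud}, and the one in $k_1$
is required by the running of $Y$. In Appendix {\bf D} we check both terms
against Feynman diagrams. There we also compare with an earlier two-loop study of
the same correlator, made for the pion form factor \cite{BO}.

\begin{table}[t]
\caption{Values of Eqs.~(\ref{eq:k0}) and (\ref{eq:k1}). The last row is for
$\Gamma_A=\Gamma_q$ and $\alpha_s=0.088$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\sqrt s/M$ & 2 & 2.5 & 3 & 4 & 6\\ \hline
$k_0$ & 0.752 & 0.923 & 1.078 & 1.346 & 1.769\\
$k_1$ & 3.53 & 4.53 & 5.49 & 7.31 & 10.54\\
$-K_fM/\Gamma_A$ & 0.653 & 0.796 & 0.924 & 1.142 & 1.474
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that the two-loop term reduces the correction by 13--17\%
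for $M\simeq1$\,TeV. For example, a hadronic width of $0.04\,M$ gives
$K_f=-3.2\%$ at $\sqrt s=2.5\,M$, compared with $-3.7\%$ from $k_0$ alone. If
that width is known to 10\%, the resulting uncertainty in the rate is 0.3\%,
whatever the values of $\tan\beta$ and $\Delta_b$. If the width is too small to
be resolved, an upper limit $\Gamma_{\max}$ still confines $K_f$ between
$-k_0\Gamma_{\max}/M$ and zero.

Next, we turn to the sfermion loops, which we treat at one loop without expanding
in their masses. For each third-generation flavor, let $m_L$ and $m_R$ be the
soft masses of the doublet and the singlet. Their trilinear couplings to $\Phi$
are
\begin{align}
T_t&=h_t(A_t\cos\beta+\mu^*\sin\beta),\nonumber\\
T_{b,\tau}&=h_{b,\tau}(A_{b,\tau}\sin\beta+\mu^*\cos\beta),
\end{align}
where $h_f$ is the Yukawa coupling in the superpotential. We assume that
$\Lambda^2\equiv m_L^2+m_R^2-M^2$ is positive, and define
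\begin{equation}
E_f=\frac{N_c|T_f|^2}{16\pi^2\Lambda^2},
\end{equation}
with $N_c=1$ for the stau. In Appendix {\bf E} we prove that, at every energy,
\begin{equation}
-(1+\ln2)\,E_f\le K_{\tilde f}(s)\le E_f .
\label{eq:bound1}
\end{equation}
Below the sfermion pair threshold, $s\le4m_L^2$, there is the stronger bound
\begin{equation}
0\le K_{\tilde f}(s)\le\tfrac12E_f\,B(s/m_L^2),
\label{eq:bound2}
\end{equation}
where $B(t)=2-2\sqrt{4/t-1}\,\arcsin(\sqrt t/2)$ behaves as $t/6$ for small $t$.
Some condition on the masses is unavoidable, because the one-loop wavefunction
factor diverges as $M\to m_L+m_R$.

A large $|\mu|$ would make $E_f$ large, but it would also create a charge- or
color-breaking minimum. If the tree-level vacuum is stable, then (see Appendix
{\bf F})
\begin{equation}
E_f\le\frac{N_c\kappa_f}{16\pi^2}\,
\frac{m_L^2+m_R^2+M^2}{m_L^2+m_R^2-M^2},
\label{eq:bound3}
\end{equation}
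with
\begin{align}
\kappa_t&=h_t^2(1+2\cos^2\beta)+\tfrac12(g^2+g'^2)\sin^4\beta,\nonumber\\
\kappa_{b,\tau}&=h_{b,\tau}^2(1+2\sin^2\beta)+\tfrac12(g^2+g'^2)\cos^4\beta .
\label{eq:kappa}
\end{align}
Neither $\mu$ nor $A_f$ appears on the right-hand side, so no separate assumption
on $\mu$ is needed. For a metastable vacuum, Eqs.~(\ref{eq:bound1}) and
(\ref{eq:bound2}) remain true. As an illustration, take $h_t\sin\beta=0.87$ and
$\tan\beta\ge10$, so that $\kappa_t\le1.05$. At $\sqrt s=2.5\,M$ the stop
contribution is then at most $0.41\%$ for $m_L=m_R=2M$, and at most $0.14\%$ for
$m_L=m_R=3M$.

Several effects lie outside these results. Loops with only electroweak gauge
couplings are not included. Those without superpartners do not depend on
$\tan\beta$ as $v\to0$, and those with superpartners vanish as
$s/m_{\rm SUSY}^2$. We have not computed the two-loop terms of fourth order in
the Yukawa couplings, nor the corrections in $m_t^2/M^2$. The one-loop part of
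the latter can be taken from Ref.~\cite{KY}. Finally, Eq.~(\ref{eq:sigma}) is the
production rate defined by the residue at the two Higgs poles \cite{pole}.
Off-shell and non-resonant contributions can also be of order $\Gamma_A/M$. They
depend on the final state and the cuts, and must be added in a collider analysis.

In conclusion, the main dependence of the $AH^\pm$ rate on the SUSY parameters,
previously treated as an uncertainty of a few percent, is fixed through two loops
by the widths of $A$. A search in this channel therefore constrains the product
of the branching ratios of $A$ and $H^\pm$ in terms of the mass and widths of the
resonance. The derivation uses only the conservation of the current, so
Eq.~(\ref{eq:main}) also applies to $HH^\pm$, $HA$ and $H^+H^-$ production
through a gauge boson, at hadron or lepton colliders.

\section*{Appendices}

\subsection{Renormalization}

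We use Euclidean momenta. Write the inverse propagator of $\Phi$ as
$p^2+M^2+\Pi(p^2)$. Let $p$ and $p'$ be the momenta of $\Phi$ before and after
the gauge vertex, and let $Q^2=(p'-p)^2$. For $p^2=p'^2$, the Ward identity makes
the vertex proportional to $(p+p')^\mu$. We write it as the Born vertex times
$1+V(p^2,Q^2)$. The same identity gives
\begin{equation}
V(p^2,0)=\Pi'(p^2).
\label{eq:ward}
\end{equation}
The two external legs supply the factor $(1+\Pi')^{-1}$. At second order in the
couplings of $\Phi$, therefore,
\begin{align}
F(s)&=V(p^2,Q^2)-V(p^2,0),\label{eq:Fdef}\\
M\Gamma&=-{\rm Im}\,\Pi(p^2),\label{eq:width}
\end{align}
evaluated at $p^2=-M^2-i0$ and $Q^2=-s-i0$. The wavefunction counterterm cancels
in Eq.~(\ref{eq:Fdef}), and no definition of $\tan\beta$ is needed. Mixing with
the light doublet does not contribute at this order, since no Born gauge vertex
connects the two doublets.

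For $v\to0$, hypercharge conservation allows only the final state
$H^+\Phi^{0*}$ or its conjugate. Each of the two real neutral states receives
half of the rate, also in the presence of CP phases. A single gluon attached to
the closed quark loop gives a vanishing color trace. Hence the correction to the
initial state factorizes at order $\alpha_s$ for fixed pair mass.

\subsection{Calculation of $F(s)$}

We use two standard results.

First, in a massless gauge theory with vanishing $\beta$ function, the
correlators of gauge-invariant primary operators at separated points are
conformally covariant, with dimensions that include the anomalous dimensions
\cite{BKM}. The $O(\alpha_s)$ graphs of our correlators are Abelian graphs
multiplied by $C_F$, and contain no charge renormalization. They coincide with
those of QED without vacuum polarization, for which $\beta=0$, so the result
applies to them. The operator $\cO_q$ is primary and multiplicatively
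renormalized, because no operator of lower dimension has its chiral quantum
numbers. The product $m\,\bar q_Rq_L$ is scale independent and
$d\ln m/d\ln\mu_R=-2\alpha_s/\pi$, which gives Eq.~(\ref{eq:eta}). The isospin
current $J^\mu$ is conserved and has dimension 3.

Second, for such a current and a scalar of dimension $3+\eta$, conformal symmetry
requires \cite{CFT}
\begin{multline}
\langle\cO(x_1)\,\cO^\dagger(x_2)\,J^\mu(x_3)\rangle\\
\propto\frac{1}{(x_{12}^2)^{2+\eta}}
\left[\frac1{x_{13}^2}\,
\overset{\leftrightarrow}{\partial}{}_3^{\,\mu}\,\frac1{x_{23}^2}\right],
\label{eq:cft}
\end{multline}
where $x_{ij}=x_i-x_j$. The isospin structure is unique and is that of the Born
vertex.

Contact terms do not affect $F$. One at $x_1=x_3$ would require an operator of
dimension at most 2 with the chiral quantum numbers of $\cO$. One at $x_1=x_2$
would require a gauge-invariant isotriplet of dimension at most 2. Neither
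exists. The overall contact term is linear in the momenta, so it shifts $V$ by a
constant and cancels in Eq.~(\ref{eq:Fdef}).

The Fourier transform of $(x^2)^{-2-\eta}$ is proportional to $(k^2)^\eta$. Thus
Eq.~(\ref{eq:cft}) is a one-loop triangle in momentum space:
\begin{equation}
(p+p')^\mu\,V={\cal N}\!\int\!\frac{d^4k}{\pi^2}\,
\frac{(k^2)^\eta\,(2k+p+p')^\mu}{(k+p)^2(k+p')^2},
\label{eq:tri}
\end{equation}
with a real constant ${\cal N}$. The integral converges for $-1<\eta<0$. We assign
the Feynman parameters $1-y$, $yz$ and $y\bar z$ to the three lines, where
$\bar z=1-z$. The numerator becomes $(1-y)(p+p')^\mu$, and
\begin{align}
V&={\cal N}\!\int_0^1\!dy\,dz\;\frac{y}{(1-y)^{\eta}}
\left[y(1-y)p^2+y^2z\bar zQ^2\right]^\eta\nonumber\\
&={\cal N}\,(p^2)^\eta\int_0^1\!dy\,dz\;y^{1+\eta}(1+X)^\eta .
\label{eq:V}
\end{align}
Here $X=rz\bar z\,y/(1-y)$ and $r=Q^2/p^2$. In the continuation to the physical
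region, $p^2$ and $Q^2$ acquire the same phase $e^{-i\pi}$, so $r=s/M^2$ stays
real and positive.

Equations (\ref{eq:ward}) and (\ref{eq:V}) give
\begin{equation}
\Pi(p^2)=\frac{{\cal N}\,(p^2)^{1+\eta}}{(1+\eta)(2+\eta)}
\end{equation}
up to a real polynomial. Equation (\ref{eq:width}) then fixes the normalization:
\begin{equation}
{\cal N}M^{2\eta}=-\frac{\Gamma}{M}\,\frac{(1+\eta)(2+\eta)}{\sin\pi\eta}.
\end{equation}
Inserting this in Eq.~(\ref{eq:Fdef}), we find Eq.~(\ref{eq:F}) with
\begin{multline}
f_\eta=\frac{\pi(1+\eta)(2+\eta)}{\sin\pi\eta}\\
\times\int_0^1\!dy\,dz\;y^{1+\eta}\left[(1+X)^\eta-1\right].
\label{eq:f2}
\end{multline}
This is analytic at $\eta=0$, where it gives the lepton loop.

It remains to show that Eqs.~(\ref{eq:f2}) and (\ref{eq:feta}) agree. Note that
\begin{equation}
u\,G'(u)=\int_0^1\!dy\,\frac{X}{1+X},
\label{eq:Gp}
\end{equation}
which also shows that $f_\eta$ is positive and increasing. In the next two
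displays $\Gamma(\cdot)$ is Euler's function. For $0<{\rm Re}\,\omega<1$,
\begin{align}
(1+X)^\eta-1&=\int\!\frac{d\omega}{2\pi i}\,
\frac{\Gamma(-\omega)\Gamma(\omega-\eta)}{\Gamma(-\eta)}\,X^\omega,\nonumber\\
\frac{X}{1+X}&=\int\!\frac{d\omega}{2\pi i}\,
\Gamma(\omega)\Gamma(1-\omega)\,X^\omega .
\end{align}
The $y$ and $z$ integrals are now beta functions. With the reflection formula,
both expressions for $f_\eta$ reduce to
\begin{multline}
\int\!\frac{d\omega}{2\pi i}\,r^\omega\,
\Gamma(\omega)\,\Gamma(1+\omega)\,\Gamma(1-\omega)^2\\
\times\frac{\Gamma(\omega-\eta)\,\Gamma(2+\eta+\omega)}{\Gamma(2+2\omega)} .
\end{multline}

\subsection{Calculation of $k_0$ and $k_1$}

Set $z=(1+\xi)/2$. Then $u=(1-\xi^2)/(1-\zeta^2)$ and
$G=(1-\xi^2)\ln u/(\zeta^2-\xi^2)$. Define
\begin{equation}
C=\int_0^1\!d\xi\,\frac{\ln u}{\zeta^2-\xi^2}
=\frac1{2\zeta}\int_{-1}^1\!d\xi\,\frac{\ln u}{\zeta-\xi}.
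\end{equation}
Splitting $\ln u$ into the two terms $\ln[(1\pm\xi)/(1\pm\zeta)]$ gives
$2\zeta C=\Li(-\chi)-\Li(-1/\chi)$. The inversion formula turns this into
Eq.~(\ref{eq:C}). Since $(1+\chi)^2/\chi=r$, we also have
$d(\zeta C)/d\zeta=\ln r/(1-\zeta^2)$.

We symmetrize Eq.~(\ref{eq:feta}) in $\xi$. With $uG'=r\,\partial_rG$ and
$\int_0^1d\xi\ln u=\ln r-2$, the zeroth order is
\begin{align}
f_0&=r\frac{d}{dr}\int_0^1\!d\xi\,\frac{1+\xi^2}{1-\xi^2}\,G\nonumber\\
&=r\frac{d}{dr}\left[(1+\zeta^2)\,C-\ln r\right].
\end{align}
Using $r\,d/dr=[(1-\zeta^2)/2\zeta]\,d/d\zeta$, we obtain Eq.~(\ref{eq:k0}) for
$k_0=2f_0/\pi$. The first order is
\begin{align}
\partial_\eta f_\eta\big|_{0}
&=\int_0^1\!d\xi\,\frac{2\xi}{1-\xi^2}\,\ln\frac{1+\xi}{1-\xi}\;uG'(u)\nonumber\\
&=-\int_0^1\!d\xi\,\ln\frac{1+\xi}{1-\xi}\;\partial_\xi G=2C .
\end{align}
In the last step we integrated by parts; both boundary terms vanish. The phase in
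Eq.~(\ref{eq:F}) does not affect ${\rm Re}\,F$ at this order. Hence each operator
contributes $-(2\Gamma/\pi M)(f_0+2\eta C)$ to $K_f$, and the sum over quarks and
leptons is Eq.~(\ref{eq:main}).

\subsection{Checks with Feynman diagrams}

At one loop, use Minkowski momenta and the denominators $d_0=k^2$,
$d_1=(k+p)^2$ and $d_2=(k+p')^2$. The Dirac trace is proportional to
\[
d_1p'^\mu+d_2p^\mu+(d_0-M^2)(2k+p+p')^\mu+s\,k^\mu .
\]
The terms with $d_1$ and $d_2$ do not depend on $s$, and the term with $d_0$
integrates to zero. The rest gives
\begin{equation}
F=-\frac{\Gamma}{\pi M}\int_0^1\!dy\,dz
\left[\frac{1-y+ry/2}{1-y+uy}-1\right].
\end{equation}
After symmetrizing in $z$, this is Eq.~(\ref{eq:F}) at $\eta=0$.

At two loops we test the limit $Q^2\ll p^2$, in which Eq.~(\ref{eq:feta})
becomes
\begin{equation}
f_\eta\to-\tfrac13\left(1+\tfrac32\eta\right)r\ln r .
\end{equation}
Let $a=C_F\alpha_s/4\pi$, so that $\eta=-6a$, and take $\mu_R^2=p^2=M^2$. The
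logarithm comes from the isospin current in the operator product
$\cO\,\cO^\dagger$. Its coefficient is the product of the Wilson coefficient $c$
of that current and the Adler function, $1+3a$. The width carries the factor
$1+17a$ \cite{BL}. Equation (\ref{eq:F}) therefore predicts
\begin{equation}
c=1+(17-9-3)\,a=1+5a .
\end{equation}
We can compute $c$ directly from the forward scattering of $\Phi$ on a quark of
zero momentum, in the Feynman gauge and in $4-2\epsilon$ dimensions. Let
$I=1/\epsilon+2$ be the massless bubble. In units of $a$, and up to
$O(\epsilon)$, the graphs give
\begin{align*}
\text{self-energy:}&\quad-(1-\epsilon)I=-1/\epsilon-1,\\
\text{two vertices:}&\quad2(4-2\epsilon)(1-\epsilon)I=8/\epsilon+4,\\
\text{box:}&\quad-(1-\epsilon)^2(1-2\epsilon)I=-1/\epsilon+2 .
\end{align*}
The sum is $6/\epsilon+5$. The Yukawa counterterm removes the pole and leaves
$c=1+5a$, as predicted.

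Braguta and Onishchenko \cite{BO} calculated the $O(\alpha_s)$ double spectral
density of the same correlator at spacelike momentum transfer. We do not use
their result, but it can be compared with ours. Let $s_{1,2}$ be the spectral
variables, and set $\Sigma=s_1+s_2+Q^2$, $\lambda=\Sigma^2-4s_1s_2$ and
$z_1=(\Sigma-\sqrt\lambda)/2$. Writing $(k^2)^\eta$ in Eq.~(\ref{eq:tri}) as a
superposition of massive propagators and cutting, we find
\begin{align}
\rho_+&\propto\frac{Q^2}{\lambda^{3/2}}
\int_0^{z_1}\!dm^2\,(m^2)^\eta\,(\Sigma-2m^2)\nonumber\\
&\propto\frac{Q^2}{\lambda^{3/2}}
\left[s_1s_2(1+\eta\ln z_1)-\tfrac12\eta\,\Sigma z_1+O(\eta^2)\right].
\end{align}
The dilogarithms and double logarithms in their Eq.~(12) cancel by the five-term
relation, as this form requires. Their term in $\Sigma z_1$ also agrees with
ours. Their single logarithms, as printed in the preprint, do not. Those terms
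cannot be correct as they stand, since their dependence on $\mu_R$ is twice that
fixed by the anomalous dimension of the currents.

\subsection{Sfermion loops}

For $v\to0$ the $W$ boson couples only to the doublet sfermion. Graphs with a
quartic vertex vanish or do not depend on the momentum. The triangle graph and
Eq.~(\ref{eq:Fdef}) give
\begin{multline}
F_{\tilde f}=\frac{N_c|T_f|^2}{16\pi^2}\int_0^1\!dy\,dz\;y(1-y)\\
\times\left[\frac1{D-y^2z\bar zs-i0}-\frac1D\right],
\end{multline}
with $D=ym_L^2+(1-y)m_R^2-y(1-y)M^2$. Put $w=(1-y)/y$ and
\begin{equation}
P=D/y^2=m_L^2+\Lambda^2w+m_R^2w^2 .
\end{equation}
Since $dP/dw\ge\Lambda^2>0$, we can use $P$ as the integration variable:
\begin{equation}
K_{\tilde f}=2E_f\int_{m_L^2}^\infty\!dP\;\varrho(P)\left[R(P)-\frac1P\right].
\label{eq:KP}
\end{equation}
Here $R(P)={\rm Re}\int_0^1dz\,(P-z\bar zs-i0)^{-1}$, and the weight satisfies
\begin{equation}
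0\le\varrho=\frac{w}{(1+w)^2}\,\frac{\Lambda^2}{dP/dw}\le\frac14 .
\end{equation}

For $P>s/4$ we have $R>1/P$. For any $P_0\ge s/4$,
\begin{align}
\int_{P_0}^\infty\!dP\left[R-\frac1P\right]
&=-\int_0^1\!dz\,\ln\Big(1-\frac{z\bar zs}{P_0}\Big)\nonumber\\
&=B(s/P_0).
\label{eq:pos}
\end{align}
The choice $P_0=m_L^2$ proves Eq.~(\ref{eq:bound2}).

For $P<s/4$, set $t=\sqrt{1-4P/s}$. Then $R$ is negative:
\begin{equation}
R=-\frac{2}{st}\ln\frac{1+t}{1-t},\qquad\int_0^{s/4}\!dP\,R=-2\ln2 .
\label{eq:neg}
\end{equation}
Only the region $P>s/4$ contributes positively to Eq.~(\ref{eq:KP}). Since
$B(4)=2$, Eq.~(\ref{eq:pos}) gives $K_{\tilde f}\le E_f$ for all $s$.

For the lower bound, let $\theta=m_L^2/(m_L^2+m_R^2)$. Because
$m_L^2+m_R^2\ge\Lambda^2$, we have
$P\ge\Lambda^2(1+w)[\theta+(1-\theta)w]$. By convexity,
$[\theta+(1-\theta)w]^{-1}\le\theta+(1-\theta)/w$. Thus
\begin{equation}
\int_{m_L^2}^\infty\!dP\,\frac{\varrho}{P}
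\le\int_0^\infty\!dw\,\frac{\theta w+1-\theta}{(1+w)^3}=\frac12 .
\end{equation}
Equation (\ref{eq:neg}) gives $\int dP\,\varrho R\ge-\frac12\ln2$. Together these
yield $K_{\tilde f}\ge-(1+\ln2)E_f$, which completes the proof of
Eq.~(\ref{eq:bound1}).

\subsection{Vacuum stability}

We apply the usual argument against charge- and color-breaking minima \cite{CCB}
to the direction of the heavy doublet. Set the light doublet to zero and take
$|\Phi^0|=|\tilde t_L|=|\tilde t_R|=\phi$ with aligned colors. Choose the phases
so that the cubic term is negative. Then $|H_u^0|=\phi\cos\beta$ and
$|H_d^0|=\phi\sin\beta$.

The quartic $F$-terms are $h_t^2(1+2\cos^2\beta)\phi^4$. The color $D$-terms
vanish, and the electroweak ones are $\frac12(g^2+g'^2)\sin^4\!\beta\,\phi^4$.
The potential along this ray is therefore
\begin{equation}
U=(m_L^2+m_R^2+M^2)\phi^2-2|T_t|\phi^3+\kappa_t\phi^4 .
\end{equation}
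For $v\to0$ the electroweak vacuum is at the origin, where $U=0$. Stability
requires $U\ge0$ for all $\phi$, that is,
\begin{equation}
|T_t|^2\le\kappa_t\,(m_L^2+m_R^2+M^2).
\end{equation}
For the sbottom and the stau the same steps apply with
$\sin\beta\leftrightarrow\cos\beta$. This proves Eq.~(\ref{eq:bound3}).

\begin{thebibliography}{99}

\bibitem{KY} S.~Kanemura and C.-P.~Yuan, Phys. Lett. B {\bf 530}, 188 (2002),
hep-ph/0112165.

\bibitem{CKY} Q.-H.~Cao, S.~Kanemura and C.-P.~Yuan, Phys. Rev. D {\bf 69},
075008 (2004), hep-ph/0311083.

\bibitem{LHC} ATLAS Collaboration, Phys. Rev. Lett. {\bf 125}, 051801 (2020);
CMS Collaboration, JHEP {\bf 07} (2023) 073.

\bibitem{ee} A.~Arhrib and G.~Moultaka, Nucl. Phys. B {\bf 558}, 3 (1999);
J.~Guasch, W.~Hollik and A.~Kraft, Nucl. Phys. B {\bf 596}, 66 (2001);
S.~Heinemeyer and C.~Schappacher, Eur. Phys. J. C {\bf 76}, 535 (2016).

\bibitem{sud} M.~Beccaria {\it et al.}, hep-ph/0112273; hep-ph/0212167;
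hep-ph/0304110.

\bibitem{db} L.~J.~Hall, R.~Rattazzi and U.~Sarid, Phys. Rev. D {\bf 50}, 7048
(1994); M.~Carena, D.~Garcia, U.~Nierste and C.~E.~M.~Wagner, Nucl. Phys. B
{\bf 577}, 88 (2000).

\bibitem{DDS} S.~Dawson, S.~Dittmaier and M.~Spira, Phys. Rev. D {\bf 58}, 115012
(1998), hep-ph/9805244.

\bibitem{AC} T.~Appelquist and J.~Carazzone, Phys. Rev. D {\bf 11}, 2856 (1975).

\bibitem{CFT} H.~Osborn and A.~C.~Petkou, Annals Phys. {\bf 231}, 311 (1994);
D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis and L.~Rastelli, Nucl. Phys. B
{\bf 546}, 96 (1999). For the momentum-space form, see A.~Bzowski, P.~McFadden
and K.~Skenderis, JHEP {\bf 03} (2014) 111.

\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and D.~M\"uller, Prog. Part. Nucl.
Phys. {\bf 51}, 311 (2003), hep-ph/0306057, Secs.~2.4 and 5.1.

\bibitem{Crewther} E.~J.~Schreier, Phys. Rev. D {\bf 3}, 980 (1971);
R.~J.~Crewther, Phys. Rev. Lett. {\bf 28}, 1421 (1972);
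J.~Mondejar and K.~Melnikov, arXiv:1210.0812.

\bibitem{BO} V.~V.~Braguta and A.~I.~Onishchenko, hep-ph/0311146.

\bibitem{pole} R.~G.~Stuart, Phys. Lett. B {\bf 262}, 113 (1991);
A.~Aeppli, G.~J.~van~Oldenborgh and D.~Wyler, Nucl. Phys. B {\bf 428}, 126
(1994).

\bibitem{BL} E.~Braaten and J.~P.~Leveille, Phys. Rev. D {\bf 22}, 715 (1980).

\bibitem{CCB} J.~M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl. Phys. B {\bf 222},
11 (1983); J.~A.~Casas, A.~Lleyda and C.~Mu\~noz, Nucl. Phys. B {\bf 471}, 3
(1996).

\end{thebibliography}

\end{document}
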